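\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\extd}{{\rm d}}
\newcommand{\cg}{\mathfrak{g}}
\newcommand{\ch}{\mathfrak{h}}
\newcommand{\cm}{\mathfrak{m}}
\newcommand{\cd}{\mathfrak{d}}
\newcommand{\cl}{\mathfrak{l}}
\newcommand{\cn}{\mathfrak{n}}
\newcommand{\cp}{\mathfrak{p}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[Quantum differentials on Poisson homogeneous spaces]{Quantum differentials on Poisson homogeneous spaces and Poisson manifolds}
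\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a Poisson homogeneous space $X=H\backslash G$ can be quantised to all orders, together with its differential forms, so that a strongly bicovariant exterior algebra on the quantum group coacts differentiably. This happens if and only if $\cg^*$ has a bicovariant pre-Lie product for which the Drinfeld Lagrangian subalgebra of $X$ preserves $\ch^\perp$. No cross product structure is needed, and the quantum group and quantum space are constructed along with their calculi. The construction also allows extra cotangent dimensions. We further show that on an arbitrary Poisson manifold, the necessary conditions of Hawkins for deforming the de Rham complex are sufficient, and we classify all such deformations. In particular, the de Rham complex of a symplectic manifold can be quantised exactly when there is an affine atlas in which the Poisson tensor has degree at most two.
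\end{abstract}
\maketitle

\section{Introduction}

Noncommutative differential geometry needs an algebra of differential forms as well as an algebra of functions. For the functions there are general existence theorems, due to Kontsevich \cite{Kon} for Poisson manifolds and to Etingof and Kazhdan \cite{EK1} for Poisson-Lie groups. The forms have mostly been built family by family, following Woronowicz \cite{Wor}. Aziz and Majid \cite{AM} proposed to organise the choices by asking that the exterior algebra on a quantum group be {\em strongly bicovariant} \cite{MT1}, i.e.\ a differential graded Hopf algebra, and that its coaction on a quantum space be {\em differentiable}, i.e.\ extend to a map of differential graded algebras (DGAs). They achieved this for cross product Hopf algebras coacting on one of their factors, given calculi on the factors to which the cross product data extend. This leaves the question of which quantum groups and quantum homogeneous spaces admit such calculi at all.

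For deformations, the necessary data at lowest order are well understood. A deformation of the de Rham complex induces a graded Poisson bracket on forms, and hence a contravariant connection, see Chu and Ho \cite{CH} and Beggs and Majid \cite{BM}. Hawkins \cite{Haw} showed that this connection has to be torsion free, flat and of zero `metacurvature'. On a Poisson-Lie group $G$, Majid and Tao \cite{MT2} identified the flat bicovariant connections with certain pre-Lie products on $\cg^*$, the case of $GL_n$ going back to \cite{ArM}. In the converse direction there are constructions by twists and $R$-matrices, a construction for compact Riemannian manifolds sketched in \cite{Haw}, and formulae to second order on symplectic manifolds \cite{Tag,MZ}.

Here we prove converses to all orders, both for homogeneous spaces and for general manifolds. A bicovariant pre-Lie product makes $\cg^*$ a module over the Drinfeld double $\cd=\cg\oplus\cg^*$, while a Poisson homogeneous space $X=H\backslash G$ is described by a Lagrangian subalgebra $\cl\subset\cd$ \cite{Dri}. Our first main result, Theorem~\ref{thmcrit}, is that there is a quantisation of the forms on $G$ and $X$ with differentiable coaction, and with the given pre-Lie product as its semiclassical limit, if and only if
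\begin{equation}\label{crit}
\cl\cdot\ch^\perp\subseteq\ch^\perp .
\end{equation}
Thus one linear condition at one point decides the whole problem. For the spaces that arise from cross products it says that $\ch^\perp$ is a pre-Lie subalgebra, but the theorem applies to any Lie bialgebra and the Poisson bracket of $X$ need not vanish anywhere. Theorem~\ref{thmhom} is a more general version with extra cotangent dimensions.

The difficulty is already present for functions, since there is no general quantisation theorem for Poisson homogeneous spaces to start from. It is known \cite{EK2,LBS} how to quantise the larger space $L\backslash D$ attached to $\cl\subset\cd$, in which $X$ sits as a $G$-orbit. However, the ideal of this orbit has no evident flat deformation, and \cite{EK2} needs a splitting hypothesis. Our observation is that (\ref{crit}) lets us replace $L\backslash D$ by a supermanifold with coordinates in degrees $-1,0,1$, in which the orbit is cut out by the functions of negative degree and their differentials. This description makes equal sense after quantisation. The grading then forces the quotient to be flat, and braided commutativity forces it to be an algebra.

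Our second main result, Theorem~\ref{thmman}, needs no symmetry. It says that quantisations of the de Rham complex of any manifold are classified by formal differential Poisson brackets, so that Hawkins' conditions are sufficient. Formality for graded manifolds \cite{CF,LSX} would by itself give only a curved DGA, in which $\extd^2$ is an inner derivation. We remove the curvature by carrying out the globalisation method of \cite{CFT,Dol} entirely among operators that commute with $\extd$.

All deformations are formal, and the quantum group is a deformation of the formal group of $G$, whereas $X$ is treated globally. We do not consider convergence, $*$-structures or non-transitive actions.

\section{Preliminaries on quantisations of differential calculi}

We work over $\R$ with a formal parameter $\lambda$. Tensor products are graded, and completed where power series are involved. Differential operators have locally finite order.

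\subsection{Quantised exterior algebras}

\begin{definition}\label{defq}
A {\em quantisation} $\Omega_\lambda(M)$ of the de Rham complex of a manifold $M$ is a DGA structure on $\Omega(M)[[\lambda]]$, with the usual grading and unit, of the form
\[ \omega\star\eta=\omega\wedge\eta+\sum_{k\ge1}\lambda^kB_k(\omega,\eta),\qquad \extd_\lambda=\extd+\sum_{k\ge1}\lambda^k\extd_k,\]
where the $B_k$ are bidifferential and the $\extd_k$ are differential operators. Two quantisations are {\em equivalent} if they are isomorphic by a series $\id+O(\lambda)$ of differential operators.
\end{definition}

This is an exterior algebra in the usual sense. Indeed, choose finitely many functions $f_i$ whose differentials span $T^*M$. The products $a\star\extd_\lambda f_{i_1}\star\cdots\star\extd_\lambda f_{i_k}$ with $a$ of degree $0$ span modulo $\lambda$, and hence span by successive approximation.

The {\em semiclassical limit} is defined from the graded commutator by $[\omega,\eta]_\star=\lambda\{\omega,\eta\}+O(\lambda^2)$. It is a {\em differential Poisson bracket}, meaning a graded Poisson bracket of degree $0$ on $\Omega(M)$ of which $\extd$ is a derivation. By \cite[Thm.~2.3]{Haw}, setting $\nabla_{\extd a}\omega=\{a,\omega\}$ identifies such brackets with pairs consisting of a Poisson structure on $M$ and a flat torsion free contravariant connection on $T^*M$ whose {\em metacurvature}
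\[ \{a,\{\omega,\eta\}\}-\{\{a,\omega\},\eta\}-\{\{a,\eta\},\omega\},\qquad a\in C^\infty(M),\quad\omega,\eta\in\Omega^1(M),\]
vanishes. Here the bracket of $1$-forms is determined from $\nabla$ by the Leibniz rules.

\subsection{Poisson homogeneous spaces}

Let $G$ be a connected and simply connected Poisson-Lie group with Lie bialgebra $\cg$, and let $\cm=\cg^*$. The double $\cd=\cg\oplus\cm$ has an invariant inner product $\pair{\ }{\ }$, with inverse $t\in S^2\cd$, for which $\cg$ and $\cm$ are Lagrangian subalgebras. We write $D$ for the simply connected group of $\cd$. Then $G$ acts on all finite-dimensional $\cd$-modules through the canonical immersion $G\to D$.

Let $X=H\backslash G$, where $H$ is a closed subgroup, and let $x_0$ be the base point. Elements $\xi\in\cg$ act on $C^\infty(X)$ as left-invariant vector fields, and for a function $a$ we define $\sigma_a:X\to\cm$ by $\pair{\xi}{\sigma_a}=\xi a$. The values $\sigma_a(x_0)$ fill out $\ch^\perp\subseteq\cm$. A Poisson bracket makes $X$ a {\em Poisson homogeneous space} if
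\begin{equation}\label{poisact}
\xi\{a,b\}=\{\xi a,b\}+\{a,\xi b\}+\pair{\xi}{[\sigma_a,\sigma_b]}.
\end{equation}
By Drinfeld's theorem \cite{Dri}, such brackets correspond bijectively to $H$-stable Lagrangian subalgebras $\cl\subset\cd$ with $\cl\cap\cg=\ch$, by
\begin{equation}\label{lag}
\cl=\{\sigma_a(x_0)-\eta\ :\ a\in C^\infty(X),\ \eta\in\cg,\ (\eta b)(x_0)=\{a,b\}(x_0)\ \text{for all }b\}.
\end{equation}

\subsection{Differentiable coactions}

We write $\Omega(G)$ for the forms with formal power series coefficients at the identity, and regard elements of $\cm$ as exponential coordinates. A {\em strongly bicovariant quantisation} $\Omega_\lambda(G)$ is a graded super-Hopf algebra structure on $\Omega(G)[[\lambda]]$ with a differential that is both a derivation and a coderivation. The structure maps are required to be continuous, to be the classical ones modulo $\lambda$, and to induce the given Poisson bracket in degree $0$.

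\begin{definition}\label{defdiff}
A {\em differentiable quantisation} of $(G,X)$ consists of such an $\Omega_\lambda(G)$, a quantisation $\Omega_\lambda(X)$ inducing the given Poisson bracket in degree $0$, and a coaction
\[ \Delta_{R*}:\Omega_\lambda(X)\to\Omega_\lambda(X)\tens\Omega_\lambda(G)\]
which is a map of DGAs and reduces modulo $\lambda$ to pull-back along the action.
\end{definition}

The semiclassical data on $G$ were found in \cite{BM,MT2}. We express them in terms of the double.

\begin{definition}
A {\em bicovariant pre-Lie product} is a bilinear product $\circ$ on $\cm$ with $x\circ y-y\circ x=[x,y]$, such that
\[ (\xi+x)\cdot y={\rm ad}^*_\xi y+x\circ y,\qquad \xi\in\cg,\quad x,y\in\cm,\]
is a representation of $\cd$ on $\cm$.
\end{definition}

\begin{lemma}\label{lemnec}
A differentiable quantisation of $(G,X)$ determines a bicovariant pre-Lie product such that $\extd(x\circ y)$ is the linear part of $\{x,\extd y\}$ in $\Omega(G)$. This product obeys (\ref{crit}), and the connection on $X$ is given by
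\begin{equation}\label{conn}
\iota_\xi\{a,\extd b\}=\{a,\xi b\}+\pair{\xi}{\sigma_a\circ\sigma_b}.
\end{equation}
\end{lemma}
\begin{proof}
The coproduct, counit and coaction preserve commutators, so their classical limits preserve the semiclassical brackets. Linearising $\Omega(G)$ at the identity therefore makes $\cm\oplus\extd\cm$ a differential graded Lie bialgebra with $[x,\extd y]=\extd(x\circ y)$. The Leibniz rule for $\extd[x,y]$ gives $x\circ y-y\circ x=[x,y]$. The double of this Lie bialgebra has $\cd$ in degree $0$ and $\extd\cm$ in degree $1$, and the bracket between them is the required representation.

Let $e_i,e^i$ be dual bases of $\cg,\cm$. Up to terms quadratic in the $e^i,\extd e^i$, the classical coaction is
\[ a\mapsto a\tens1+\sum_i e_ia\tens e^i,\qquad \extd b\mapsto \extd b\tens1+\sum_i\big(\extd(e_ib)\tens e^i+e_ib\tens\extd e^i\big).\]
Taking the bracket of these and comparing coefficients of the $\extd e^k$ gives (\ref{conn}).

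Now take $\xi\in\ch$ and evaluate (\ref{conn}) at $x_0$, where the vector field of $\xi$ vanishes. For $\eta$ as in (\ref{lag}) we have $\{a,\xi b\}=[\eta,\xi]b=-\pair{\xi}{{\rm ad}^*_\eta\sigma_b}$ at this point. Hence $\pair{\xi}{(\sigma_a-\eta)\cdot\sigma_b}=0$ at $x_0$, which is (\ref{crit}).
\end{proof}

\section{Differentials on Poisson homogeneous spaces}

Here we prove the converse of Lemma~\ref{lemnec}. We allow more $1$-forms than there are classically, as happens for the standard calculus on quantum $SL_n$ and for the Poincar\'e quantum group in \cite{AM}.

\subsection{Exterior algebras by super Drinfeld double}

\begin{definition}
A {\em cotangent datum} on $G$ is a finite-dimensional $\cd$-module $V$ with a $1$-cocycle $\varpi:\cd\to V$ vanishing on $\cg$, such that $t$ acts as zero on $S^2E\subset E\tens E$. Here $E=V\oplus\R\theta$ is the $\cd$-module with $z\cdot\theta=\varpi(z)$.
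\end{definition}

\begin{lemma}\label{lemauto}
The condition on $t$ is automatic if $\varpi$ is surjective. In particular, a bicovariant pre-Lie product gives a cotangent datum with $V=\cm$ and $\varpi$ the projection.
\end{lemma}
\begin{proof}
The kernel of $t$ on $S^2E$ is a $\cd$-submodule. It contains $\theta^2$, because $t\in\cg\tens\cm+\cm\tens\cg$ and $\cg\cdot\theta=0$. Acting on $\theta^2$ gives all of $\theta V$, and acting on $\theta V$ gives a spanning set of $S^2V$ modulo $\theta V$. For a pre-Lie product, the cocycle identity on $\cm\times\cm$ is $[x,y]=x\circ y-y\circ x$. On $\cg\times\cm$ it says that the $\cm$ component of $[\xi,y]$ is ${\rm ad}^*_\xi y$.
\end{proof}

The bracket in the next proposition is a super version of a construction of Faulkner \cite{Fau}.

\begin{proposition}\label{propdouble}
Let $(V,\varpi)$ be a cotangent datum. Then $\hat\cd=V^*\oplus\cd\oplus V$, in degrees $-1,0,1$, is a graded Lie superalgebra with an invariant inner product. Here $\cd$ acts as given, $[V,V]=[V^*,V^*]=0$ and
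\[ \pair{v}{\phi}=-\pair{\phi}{v}=\phi(v),\qquad \pair{z}{[v,\phi]}=\phi(z\cdot v)\]
for $v\in V$, $\phi\in V^*$ and $z\in\cd$. The formulae
\[ \pair{z}{Q\phi}=\phi(\varpi(z)),\qquad Qz=-\varpi(z),\qquad Qv=0\]
define an odd derivation which preserves the inner product and has $Q^2=0$. Moreover, $\hat\cg=V^*\oplus\cg$ and $\hat\cm=\cm\oplus V$ are complementary $Q$-stable Lagrangian subalgebras.
\end{proposition}
\begin{proof}
We first use the same formulae to define a bracket and inner product on $E^*\oplus\cd\oplus E$. The inner product is invariant by construction, and the Jacobi identities with an argument in $\cd$ hold because the bracket is equivariant. For $e,e'\in E$ and $\phi\in E^*$, the Jacobi identity is
\[ [e,\phi]\cdot e'+[e',\phi]\cdot e=(\phi\tens\id)\,t\,(e\tens e'+e'\tens e)=0.\]
Since $t$ commutes with the flip, it also vanishes on $S^2E^*$, which gives the remaining case.

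The functional $\epsilon\in E^*$ with $\epsilon(V)=0$ and $\epsilon(\theta)=1$ is $\cd$-invariant, hence central. So $\epsilon^\perp$ is an ideal and $\hat\cd=\epsilon^\perp/\R\epsilon$. The map $Q$ is induced by $[\theta,\ ]$, and squares to zero since $[\theta,\theta]=0$. Finally, $Q\phi$ is orthogonal to $\cg$ and so lies in $\cg$. The other assertions about $\hat\cg$ and $\hat\cm$ are immediate.
\end{proof}

We set $\Omega_V(G)=U(\hat\cg)^*$. This consists of formal functions on $G$ with values in $\Lambda V$, with differential dual to $Q$. For the datum of a pre-Lie product, $\hat\cg$ is Cartan's Lie superalgebra of interior products and Lie derivatives, and $\Omega_V(G)=\Omega(G)$. If $\varpi$ is not surjective then $\Omega_V(G)$ is a generalised exterior algebra in the sense of \cite{MT1}.

Let $r\in\hat\cg\tens\hat\cm$ be the canonical element, so that $\hat t=r+r_{21}$ is the inverse of the inner product. We use the Etingof-Kazhdan theorem for finite-dimensional Manin triples \cite[Secs.~3,4]{EK1}, in the super version due to Geer \cite{Gee}. It provides a counital element $J=1+\frac{\lambda}{2}r+O(\lambda^2)$ of $U(\hat\cd)^{\tens2}[[\lambda]]$ with the following properties.
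\begin{itemize}
\item[(J1)] $(\id\tens\Delta)(J)J_{23}=\Phi\,(\Delta\tens\id)(J)J_{12}$, where the associator $\Phi$ is a power series in $\lambda\hat t_{12},\lambda\hat t_{23}$ with constant term $1$.
\item[(J2)] $\Delta_\lambda=J^{-1}\Delta(\ )J$ makes $U(\hat\cd)[[\lambda]]$ a super-Hopf algebra. It has a Hopf subalgebra $U_\lambda(\hat\cg)$ which quantises the Lie superbialgebra $\hat\cg$. This subalgebra is the image of a linear map $i:U(\hat\cg)[[\lambda]]\to U(\hat\cd)[[\lambda]]$ equal to the inclusion modulo $\lambda$.
\item[(J3)] $\CR=J_{21}^{-1}e^{\lambda\hat t/2}J$ has its first tensor factor in $U_\lambda(\hat\cg)$.
\end{itemize}
Both $J$ and $i$ are built from the modules $U(\hat\cd)/U(\hat\cd)\hat\cg$ and $U(\hat\cd)/U(\hat\cd)\hat\cm$, using their generating vectors $1_\pm$, power series in the $\hat t_{jk}$ and the inverse of the isomorphism $u\mapsto u(1_+\tens1_-)$. These ingredients are all invariant under any derivation of the Manin triple. Hence $J$ has degree $0$ and is killed by $Q$, while $i$ has degree $0$ and commutes with $Q$. In particular,
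\begin{equation}\label{nonpos}
U_\lambda(\hat\cg)\ \text{is $Q$-stable and lies in degrees}\ \le0 .
\end{equation}

\begin{proposition}\label{propgroup}
$\Omega_\lambda(G):=U_\lambda(\hat\cg)^*$ is a strongly bicovariant quantisation of $\Omega_V(G)$. If the datum comes from a pre-Lie product $\circ$ then the linear part of $\{x,\extd y\}$ is $\extd(x\circ y)$.
\end{proposition}
\begin{proof}
The map $Q$ is a derivation of $U(\hat\cd)$ and a coderivation for $\Delta$. As it kills $J$, it is also a coderivation for $\Delta_\lambda$. We restrict to $U_\lambda(\hat\cg)$ and dualise. By (J2), the linear part of the semiclassical bracket is the Lie bracket of $\hat\cm$. This consists of the bracket of $\cm$, which determines the Poisson structure of $G$, and the action of $\cm$ on $V$.
\end{proof}

\subsection{Exterior algebras by truncation}

Let $X=H\backslash G$ be a Poisson homogeneous space. We call a subspace $W\subseteq V$ {\em adapted} to $X$ if it is stable under $H$ and $\cl$, it contains $\varpi(\ch^\perp)$, and the induced map $\varpi:\cm/\ch^\perp\to V/W$ is bijective. One should think of $W$ as the cotangent space of $X$. The last condition says that there are no extra dimensions along $H$. Given such a $W$, we let $W^\perp\subseteq V^*$ be its annihilator and set
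\[ \hat\cl=W^\perp\oplus\cl\oplus W,\qquad \hat\ch=\hat\cl\cap\hat\cg=W^\perp\oplus\ch .\]

\begin{lemma}\label{lemlag}
$\hat\cl$ is a Lagrangian subalgebra of $\hat\cd$, stable under $H$ and $Q$. The map $Q:W^\perp\to\ch$ is bijective.
\end{lemma}
\begin{proof}
Let $w\in W$, $\phi\in W^\perp$ and $z\in\cl$. Then $z\cdot w$ and $\varpi(z)$ lie in $W$, so $[w,\phi]$ and $Q\phi$ are orthogonal to $\cl$ and hence lie in $\cl$. The other conditions in the first assertion are clear. The map $Q:W^\perp\to\ch$ is the transpose of $\varpi:\cm/\ch^\perp\to V/W$.
\end{proof}

Let $\hat H,\hat G,\hat D$ be the Lie supergroups \cite{Kos} of the pairs $(H,\hat\ch)$, $(G,\hat\cg)$, $(D,\hat\cd)$. The grading and the derivation $Q$ induce a grading and a differential on their functions, and we denote the latter again by $Q$. Both commute with left and right translation by $G$, since $\cg$ has degree $0$ and $Q\cg=0$. We let $\Omega_W(X)$ be the DGA of functions on $\hat H\backslash\hat G$. These are the sections of the homogeneous bundle with fibre $\Lambda W$. For the datum of a pre-Lie product and $W=\ch^\perp$ they are the $H$-basic forms on $G$, so that $\Omega_W(X)=\Omega(X)$. Definitions~\ref{defq} and~\ref{defdiff} apply without change to $\Omega_V(G)$ and $\Omega_W(X)$.

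\begin{theorem}\label{thmhom}
Let $(V,\varpi)$ be a cotangent datum on $G$ and let $W$ be adapted to the Poisson homogeneous space $X$. Then $\Omega_W(X)$ has a quantisation which induces the given Poisson bracket in degree $0$ and on which the $\Omega_\lambda(G)$ of Proposition~\ref{propgroup} coacts differentiably.
\end{theorem}
\begin{proof}
(i) {\em A thickening of $X$.} Consider the sheaf of functions on $\hat D$ killed by the right-invariant vector fields of $\hat\cl$, and take its inverse image along $G\to D$. This is equivariant for left translation by $H$, because $\hat\cl$ is $H$-stable. As $\ch$ acts by zero, the $H$-invariant sections form a sheaf on $X$ with the same stalks. Restriction to $\hat G$ maps this sheaf to $\Omega_W$. We let $\CO$ be its completion along the kernel of restriction, and $I\subset\CO$ the completed kernel. Thus $\CO$ is a sheaf of graded-commutative DGAs on $X$, and $I$ is a differential ideal. The left-invariant vector fields give an action of $\hat\cd$ on $\CO$ by derivations, compatible with $Q$ and the grading.

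To describe $\CO$ locally, choose graded complements
\[ \hat\cg=\hat\ch\oplus\cp,\qquad \hat\cd=\hat\cl\oplus\cn\oplus\cp,\]
and use the chart $(l,n,p)\mapsto\exp(l)\exp(n)\exp(p)g$ near the image of $g\in G$. Sections of $\CO$ are then functions of $p$ and power series in $n$. The ideal $I$ is generated by the coordinates on $\cn$, and $\CO/I=\Omega_W$. The coordinates on $\cp$ have degrees $0$ and $1$. Those on $\cn$ form the space $(\hat\cl+\hat\cg)^\perp=\hat\ch$, in degrees $-1$ and $0$, on which the linear part of $Q$ at the centre of the chart is, up to sign, the differential of $\hat\ch$.

Let $\zeta_1,\dots,\zeta_m$ be the coordinates of degree $-1$. By Lemma~\ref{lemlag}, after shrinking the chart we may take $y_a=Q\zeta_a$ as the normal coordinates of degree $0$. Locally, therefore,
\begin{equation}\label{local}
\CO=P[[y_1,\dots,y_m]]\tens\Lambda(\zeta_1,\dots,\zeta_m)=P\oplus I,
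\end{equation}
where $P\cong\Omega_W$ is the algebra of functions of $p$. Every element of negative degree lies in $\sum_a\CO\zeta_a$. We write $s_1,\dots,s_{2m}$ for the $\zeta_a$ and $y_a$ together.

(ii) {\em Twisting.} This step is as in \cite{EK2,LBS}. Let $\mu$ be the product of $\CO$. Since $\hat t$ is invariant, the bidifferential operator $\mu\circ\hat t$ on $\hat D$ is the same whether we use left-invariant or right-invariant fields. Since $\hat\cl$ is Lagrangian, $\hat t\in\hat\cl\tens\hat\cd+\hat\cd\tens\hat\cl$. Hence $\mu\circ\hat t=0$ on $\CO\tens\CO$. We define
\[ f\star f'=\mu(J(f\tens f'))\]
on $\CO[[\lambda]]$. The triple product is unchanged by precomposing with $\Phi$, so $\star$ is associative by (J1). It has unit $1$ and degree $0$, it has $Q$ as a derivation, and it makes $\CO[[\lambda]]$ a module algebra for $\Delta_\lambda$. Also $\mu J=\mu e^{\lambda\hat t/2}J=\mu J_{21}\CR$, which says that
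\begin{equation}\label{brcom}
f\star f'=\sum\pm(\CR^{(2)}f')\star(\CR^{(1)}f),
\end{equation}
where $\CR=\sum\CR^{(1)}\tens\CR^{(2)}$ and the signs are given by the Koszul rule.

(iii) {\em The ideal.} Working in a chart (\ref{local}), let
\[ N=\CO^{<0}[[\lambda]]+Q\,\CO^{<0}[[\lambda]],\qquad K=\sum_j\CO[[\lambda]]\star s_j .\]
The left ideal $K$ is closed under sums $\sum_k\lambda^kf_k$ with $f_k\in K$. It is $Q$-stable because $Q\zeta_a=y_a$ and $Qy_a=0$. If $f$ has negative degree then $f=\sum_a f_a\star\zeta_a+\lambda f'$ with $f'$ of the same degree, and by iteration $f\in K$. Hence $N\subseteq K$. So $K$ is the left ideal generated by $N$, and does not depend on the coordinates.

Let $u\in U_\lambda(\hat\cg)$ and let $f$ have negative degree. By (\ref{nonpos}), both $uf$ and $(Qu)f$ have negative degree. Since
\[ (-1)^{|u|}u\,Qf=Q(uf)-(Qu)f,\]
the space $N$ is stable under $U_\lambda(\hat\cg)$. The same then holds for $K$, as $U_\lambda(\hat\cg)$ is a Hopf subalgebra. Moreover, if $f\in N$ then (J3) shows that the right hand side of (\ref{brcom}) lies in $K$. Thus $K$ is a two-sided differential ideal, and $\CO[[\lambda]]/K$ is a differential graded $U_\lambda(\hat\cg)$-module algebra.

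(iv) {\em Flatness.} We first show that
\begin{equation}\label{closed}
[s_j,s_k]_\star\in\lambda K .
\end{equation}
The commutators $[\zeta_a,\zeta_b]_\star$ and $[\zeta_a,y_b]_\star$ are divisible by $\lambda$. Their quotients by $\lambda$ have negative degree, and so lie in $K$. The remaining case follows from $[y_a,y_b]_\star=Q[\zeta_a,y_b]_\star$.

Now suppose that $f=\sum_k f_k\star s_k$ is divisible by $\lambda$. Modulo $\lambda$, the $f_k$ give a relation among the coordinates $s_k$ in (\ref{local}). By exactness of the Koszul complex, every such relation follows from graded commutativity. That is, there are $g_{jk}\in\CO$ with
\[ f_k=\sum_j\big(g_{jk}-(-1)^{|s_j||s_k|}g_{kj}\big)\star s_j+\lambda f'_k\]
for some $f_k'\in\CO[[\lambda]]$. Then (\ref{closed}) gives
\[ f=\sum_{j,k}g_{jk}\star[s_j,s_k]_\star+\lambda\sum_kf_k'\star s_k\in\lambda K .\]
Hence $K\cap\lambda\CO[[\lambda]]=\lambda K$, and it follows that
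\begin{equation}\label{split}
\CO[[\lambda]]=P[[\lambda]]\oplus K .
\end{equation}
Indeed, the two summands span by successive approximation, since $K$ reduces to $I$ modulo $\lambda$. A nonzero element of their intersection, divided by the largest possible power of $\lambda$, would reduce to a nonzero element of $P\cap I$.

(v) {\em Gluing.} Let $\rho=\sum_k\lambda^k\rho_k$ be the projection onto $P[[\lambda]]$ in (\ref{split}), so that $\rho_0$ is restriction to $X$. We claim that each $\rho_k$ is a differential operator followed by restriction. If $\star_l$ denotes the coefficient of $\lambda^l$ in $\star$ then $\rho(f\star s_j)=0$ gives
\[ \rho_k(fs_j)=-\sum_{l=1}^k\rho_{k-l}(f\star_ls_j).\]
By induction, the right hand side is a differential operator in $f$ followed by restriction. Hence $\rho_k$ kills a power of $I$, and on $P$ times any monomial in the $s_j$ it is a differential operator in the coefficient. This proves the claim.

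Thus each chart identifies the sheaf $\CO[[\lambda]]/K$ with $\Omega_W[[\lambda]]$, preserving degrees and the unit. The product, the differential and the transition maps are series of (bi)differential operators, and are the classical ones modulo $\lambda$. Averaging these identifications with a partition of unity gives a global one with the same properties. The global sections are therefore a quantisation $\Omega_\lambda(X)$ of $\Omega_W(X)$. The action of $U_\lambda(\hat\cg)$ dualises to a right coaction of $\Omega_\lambda(G)$. This is multiplicative by the module algebra property, commutes with the differentials because the action is compatible with $Q$, and is classical modulo $\lambda$.

(vi) {\em The bracket.} Since $\mu\circ\hat t=0$, the semiclassical bracket on $\CO$ is $\mu\circ r$. On elements of degree $0$, the terms of $r$ in $V^*\tens V$ produce a factor of negative degree and so contribute only to $I$. Hence the bracket induced on $C^\infty(X)$ is $\sum_i(e_ia)(e^ib)$ modulo $I$, where $e_i,e^i$ are dual bases of $\cg,\cm$ and $a,b$ are extended to $\CO$. Its value at $x_0$ is the derivative of $b$ along $\sigma_a(x_0)$. Derivatives along $\cl$ vanish at the identity of $\hat D$, so by (\ref{lag}) this value is $\{a,b\}(x_0)$. Both brackets obey (\ref{poisact}), so their difference is $G$-invariant and hence zero.
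\end{proof}

We can now answer the existence question for calculi of classical dimension.

\begin{theorem}\label{thmcrit}
A Poisson homogeneous space $X=H\backslash G$ admits a differentiable quantisation if and only if $\cg^*$ has a bicovariant pre-Lie product with $\cl\cdot\ch^\perp\subseteq\ch^\perp$. Every such product is the semiclassical limit of a differentiable quantisation. Moreover, in any differentiable quantisation, $\Omega_\lambda(X)$ is determined by $\Omega_\lambda(G)$ and the comodule algebra $\Omega^0_\lambda(X)$.
\end{theorem}
\begin{proof}
Necessity is Lemma~\ref{lemnec}. Conversely, such a product gives a cotangent datum by Lemma~\ref{lemauto}, and $W=\ch^\perp$ is adapted precisely when (\ref{crit}) holds. We then apply Proposition~\ref{propgroup} and Theorem~\ref{thmhom}.

For the last part, follow $\Delta_{R*}$ by projection of the first factor to degree $0$. This gives a map of DGAs $\Omega_\lambda(X)\to\Omega^0_\lambda(X)\tens\Omega_\lambda(G)$, where the differential on the target acts on the second factor. Modulo $\lambda$ it is pull-back along the orbit maps, which are submersions, so it is injective. Since $\Omega_\lambda(X)$ is an exterior algebra, the image is the sub-DGA generated by $\Delta_{R*}\Omega_\lambda^0(X)$.
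\end{proof}

Note that we assumed nothing about the curvature or metacurvature of the connection (\ref{conn}). Their vanishing is a consequence of (\ref{crit}).

\subsection{Examples of differentiable quantisations}

\begin{example}
Suppose that the Poisson bracket vanishes at $x_0$. Then $\cl=\ch\oplus\ch^\perp$, and $\ch$ always preserves $\ch^\perp$, so (\ref{crit}) becomes
\[ \ch^\perp\circ\ch^\perp\subseteq\ch^\perp .\]
The canonical comodule algebras of biproducts, bicrossproducts and double cross coproducts in \cite{AM} are coideal subalgebras, so this is the situation in their classical limits. A cross product also supplies a distinguished complement to $\ch^\perp$. Theorem~\ref{thmcrit} shows that no such complement is needed.
\end{example}

\begin{example}\label{exsym}
Let $\cd=gl_n\oplus gl_n$ with inner product ${\rm tr}(xx')-{\rm tr}(yy')$, let $\cg$ be the diagonal, and let $\cm$ be any complementary Lagrangian subalgebra. This includes the standard Poisson structure on $GL_n$ and the nonstandard ones of Belavin-Drinfeld type. Let
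\[ V=M_n(\R),\qquad (x,y)\cdot v=xv-vy,\qquad \varpi(x,y)=x-y .\]
Then $\varpi:\cm\to V$ is bijective and defines a bicovariant pre-Lie product. The graph $\cl$ of an orthogonal involutive automorphism $\tau$ of $gl_n$ is Lagrangian, and makes the associated symmetric space Poisson homogeneous. Here $W=\varpi(\ch^\perp)$ is the $-1$ eigenspace of $\tau$.

Let $\tau(x)=-x^\dagger$, where $\dagger$ is the adjoint for a nondegenerate symmetric or skew form. Then $W=\{w:w^\dagger=w\}$, which is preserved by $w\mapsto xw+wx^\dagger$. So the spaces of nondegenerate symmetric and skew matrices have differentiable quantisations for every choice of $\cm$. For the standard choice, $q$-deformations of these spaces go back to Noumi \cite{Nou}.

By contrast, let $\tau$ be conjugation by ${\rm diag}(1_k,-1_{n-k})$ with $0<k<n$. Then $W$ consists of the block off-diagonal matrices, while $(w,-w)\cdot w=2w^2$ is block diagonal and in general nonzero. So this symmetric space has no differentiable quantisation for this pre-Lie product.
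\end{example}

\begin{example}
Restrict the same $V$ and $\varpi$ to $\cd=sl_n\oplus sl_n$, so that there is one extra dimension. On $V\tens V$ we have $t=P_L-P_R$, where $P_L,P_R$ exchange the row and column indices respectively. The flip is $P_LP_R$, so $t$ vanishes on $S^2V$. It then vanishes on $S^2E$, because $\theta-1_n$ is invariant. The space $W$ of self-adjoint matrices in Example~\ref{exsym} contains $1_n$ and is again adapted. Theorem~\ref{thmhom} therefore gives differentiable coactions on the quantised symmetric spaces of types $SO_n\backslash SL_n$ and, for even $n$, $Sp_n\backslash SL_n$. The group and the space each have one extra $1$-form.
\end{example}

\section{Differentials on Poisson manifolds}

We now drop the group and consider an arbitrary manifold $M$ of dimension $n$.

\subsection{Operators commuting with the exterior derivative}

For $k\ge1$, let $C^k(M)$ be the space of $k$-differential operators on $\Omega(M)$ that are {\em normalised}, meaning that they vanish when any argument is $1$. We regard this as a complex, graded by the change in form degree, with differential $[\extd,\ ]$. It vanishes in degrees below $-nk$. Let $T^k(M)$ be the subcomplex of graded-skew multiderivations. Writing $Z^j$ for the cocycles of degree $j$, we set
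\[ \CT(M)=\bigoplus_{k\ge1}Z^0T^k(M),\qquad \CC(M)=\bigoplus_{k\ge1}Z^0C^k(M),\]
with the $k$th summand placed in degree $k-1$. These are differential graded Lie algebras (DGLAs). The first has the Schouten bracket and zero differential, and the second has the Gerstenhaber bracket and Hochschild differential. The Hochschild-Kostant-Rosenberg (HKR) map $\CT(M)\to\CC(M)$ is $1/k!$ times the inclusion on the $k$th summand.

We write $T^k,C^k,\CT,\CC$ for the corresponding objects on the formal de Rham complex $F=\R[[y^1,\dots,y^n]]\tens\Lambda(\extd y^1,\dots,\extd y^n)$.

\begin{lemma}\label{lemloc}
The complexes $T^k$ and $C^k$ are contractible, and the HKR map $\CT\to\CC$ is a homotopy equivalence. The homotopies can be chosen $GL_n$-equivariant, continuous and preserving the order of operators.
\end{lemma}
\begin{proof}
Let $Y$ be the span of the $\partial/\partial y^i$ and $\partial/\partial(\extd y^i)$. As complexes,
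\[ T^k=F\tens\Lambda^kY,\qquad C^k=F\tens(S^{>0}Y)^{\tens k}.\]
Now $[\extd,\partial/\partial(\extd y^i)]=\partial/\partial y^i$, so $Y$ is equivariantly contractible. The same holds for its positive symmetric and exterior powers, which are summands of its tensor powers. This proves the first assertion.

The Hochschild differential acts only on the factors $S^{>0}Y$, as the cobar differential of the coalgebra $SY$. In each polynomial degree $k$ this is a complex of Schur functors of $Y$ with cohomology $\Lambda^kY$. Schur functors form a semisimple category in characteristic zero, so there are a homotopy inverse and homotopies natural in $Y$. These commute with $GL_n$ and with $[\extd,\ ]$, and therefore restrict to $Z^0$.
\end{proof}

For any of these $GL_n$-modules $U$, let $\Omega(M,U)$ denote the forms on $M$ with values in the bundle associated to the frame bundle. We recall the standard set-up of \cite{CFT,Dol}. The exponential map of a torsion free linear connection identifies the bundles with fibres $T^k,C^k$ with the bundles of infinite jets of elements of $T^k(M),C^k(M)$. They therefore carry a canonical flat connection. In a local frame this is $\extd_M+[A,\ ]$, where $A$ is a $1$-form with values in formal vector fields and obeys the Maurer-Cartan equation. A change of frame transforms $A$ by the $GL_n$-action and adds a $1$-form with values in linear vector fields. As for any jet bundle, the resulting de Rham complex has the original sections as its cohomology in degree $0$, and no other cohomology.

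The formal vector fields act on $F$ by Lie derivatives, which commute with $\extd$. Hence $A$ takes values in $\CT^0$, and $\Omega(M,\CT)$ and $\Omega(M,\CC)$ are DGLAs with the connection added to their differentials.

\begin{lemma}\label{lemglob}
The complexes $T^k(M)$ and $C^k(M)$ are acyclic. Taking jets gives quasi-isomorphisms of DGLAs $\CT(M)\to\Omega(M,\CT)$ and $\CC(M)\to\Omega(M,\CC)$.
\end{lemma}
\begin{proof}
Fix $k$ and let $U$ be $T^k$ or $C^k$, with graded pieces $U^j$. By Lemma~\ref{lemloc}, there are exact sequences of de Rham complexes
\[ 0\to\Omega(M,Z^jU)\to\Omega(M,U^j)\to\Omega(M,Z^{j+1}U)\to0 .\]
The middle complex has cohomology $U^j(M)$, in degree $0$ only, and $Z^jU=0$ for $j<-nk$. By induction on $j$, every $\Omega(M,Z^jU)$ has cohomology in degree $0$ only. This cohomology is $Z^jU(M)$, and the long exact sequence shows that $U^j(M)\to Z^{j+1}U(M)$ is onto. This proves acyclicity. The case $j=0$ shows that taking jets is a quasi-isomorphism for each $k$ separately. Since the double complexes lie in the first quadrant, it is one on total complexes.
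\end{proof}

\subsection{Exterior algebras by super formality}

We use Kontsevich's local formality theorem \cite[Sec.~6]{Kon}, in the version for graded vector spaces in \cite[Appendix]{CF}. It gives an $L_\infty$-morphism $\mathcal U=(\mathcal U_l)_{l\ge1}$ from multiderivations of $F$ to multidifferential operators on $F$, with $\mathcal U_1$ the HKR map. Each $\mathcal U_l$ is a sum over graphs, with weights that do not depend on the graded vector space. This has three consequences.
\begin{itemize}
\item[(U1)] $\mathcal U_l$ commutes with $GL_n$ and with all linear vector fields of $F$, of any degree, since each edge acts by the invariant contraction of $Y$ with $Y^*$.
\item[(U2)] The values of $\mathcal U_l$ are normalised, since a graph with an isolated boundary vertex has weight zero for dimensional reasons.
\item[(U3)] For $l\ge2$, $\mathcal U_l$ vanishes if one argument is a linear vector field. Graphs with two or more edges entering that vertex act as zero, and the others have weight zero \cite[Sec.~7.3]{Kon}.
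\end{itemize}

By a {\em formal differential Poisson bracket} we mean a series $\Pi=\lambda\Pi_1+\lambda^2\Pi_2+\cdots$ with $\Pi_i\in Z^0T^2(M)$ which obeys the graded Jacobi identity. Two such are {\em equivalent} if they are related by the exponential of the Lie derivative along an element of $\lambda{\rm Vect}(M)[[\lambda]]$.

\begin{theorem}\label{thmman}
For any manifold $M$, there is a bijection between equivalence classes of quantisations of $\Omega(M)$ and equivalence classes of formal differential Poisson brackets, such that the quantisation corresponding to $\Pi$ has semiclassical limit $\Pi_1$. Every class of quantisations contains one with $\extd_\lambda=\extd$.
\end{theorem}
\begin{proof}
(i) Suppose that $\extd_\lambda=\extd+\lambda^k\extd_k+O(\lambda^{k+1})$. From $\extd_\lambda1=0$ and $\extd_\lambda^2=0$ we have $\extd_k\in Z^1C^1(M)$. By Lemma~\ref{lemglob}, $\extd_k=[\extd,S]$ for some $S\in C^1(M)$ of degree $0$, and transporting the structure by $\id+\lambda^kS$ removes $\extd_k$. Iterating, we reach $\extd_\lambda=\extd$.

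For such a quantisation, the Leibniz rule says that $\star-\wedge$ lies in $\lambda\CC^1(M)[[\lambda]]$, and associativity is the Maurer-Cartan equation. An equivalence between two of them commutes with $\extd$ and fixes $1$, so it is the exponential of an element of $\lambda\CC^0(M)[[\lambda]]$. Thus classes of quantisations are gauge classes of Maurer-Cartan elements of $\lambda\CC(M)[[\lambda]]$. Similarly, classes of formal differential Poisson brackets are gauge classes in $\lambda\CT(M)[[\lambda]]$, since a derivation of degree $0$ commuting with $\extd$ is a Lie derivative.

(ii) On $F$, the exterior derivative $\sum_i\extd y^i\,\partial/\partial y^i$ and the degree operator are linear vector fields. By (U1) and (U2), $\mathcal U$ therefore maps $\CT$ into the normalised operators that have degree $0$ and commute with $\extd$. These consist of $\CC$ together with the operators with no arguments, which are just the constants. Among normalised operators the constants form a central differential ideal. Dividing by it gives a $GL_n$-equivariant $L_\infty$-morphism $\mathcal U:\CT\to\CC$.

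(iii) In a local frame, extend $\mathcal U$ multilinearly over forms on $M$ and twist it by $A$, setting
\[ \mathcal U^A_l(\gamma_1,\dots,\gamma_l)=\sum_{j=0}^n\frac1{j!}\,\mathcal U_{l+j}(A,\dots,A,\gamma_1,\dots,\gamma_l).\]
The sum stops at $j=n$ because $A$ is a $1$-form. For $j\ge2$ we have $\mathcal U_j(A,\dots,A)=0$, as it takes values in $\CC^{1-j}=0$. So $\mathcal U$ sends the Maurer-Cartan element $A$ to itself, and $\mathcal U^A$ is an $L_\infty$-morphism for the differentials that include $\extd_M+[A,\ ]$ on both sides. By (U1) and (U3) it does not depend on the frame. We thus obtain
\[ \CT(M)\longrightarrow\Omega(M,\CT)\xrightarrow{\ \mathcal U^A\ }\Omega(M,\CC)\longleftarrow\CC(M).\]

The outer maps are quasi-isomorphisms by Lemma~\ref{lemglob}. For the middle map, use the finite filtration by degree of forms on $M$. On the associated graded complexes the connection drops out and $\mathcal U_1^A$ becomes the fibrewise HKR map, which is a quasi-isomorphism by Lemma~\ref{lemloc}. Hence all three maps induce bijections on gauge classes of formal Maurer-Cartan elements \cite[Sec.~4.4]{Kon}, which with (i) gives the required bijection.

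(iv) If $\star$ corresponds to $\Pi$ then the jet of $B_1$ is cohomologous in $\Omega(M,\CC)$ to the image under $\mathcal U^A_1$ of the jet of $\Pi_1$. Taking components of form degree $0$ on $M$, the jets of $B_1$ and $\frac12\Pi_1$ differ at each point by a Hochschild coboundary. Such a coboundary is graded symmetric, so the semiclassical limit of $\star$ is $\Pi_1$.
\end{proof}

\begin{corollary}
A contravariant connection on the cotangent bundle of a Poisson manifold arises from a quantisation of $\Omega(M)$ if and only if it is torsion free, flat and of zero metacurvature. If $M$ is symplectic then $\Omega(M)$ has a quantisation inducing its Poisson bracket if and only if $M$ has an affine atlas in which the components of the Poisson tensor are polynomials of degree at most two.
\end{corollary}
\begin{proof}
By \cite[Thm.~2.3]{Haw}, the three conditions hold exactly when the connection comes from a differential Poisson bracket $\Pi_1$. We then apply Theorem~\ref{thmman} to $\Pi=\lambda\Pi_1$. In the symplectic case, flat torsion free contravariant connections correspond to affine structures. By \cite[Thm.~2.4]{Haw}, the metacurvature then vanishes exactly when the third derivatives of the Poisson tensor vanish in affine coordinates.
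\end{proof}

\end{document}
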